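# Books and joints above the Turán threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $r\ge3$, a graph with $m$ edges and spectral radius $\lambda>\sqrt{2(1-1/r)m}$ has an $r$-clique with more than $\lambda/(r+1)$ common neighbours. The constant is optimal. This solves a problem of Zhao, You, Zeng and Zhang, and gives the sharp extension of Edwards' $n/6$ theorem to all cliques. We also show that an $n$-vertex graph with more than $(1-1/r)n^2/2$ edges has an edge in at least $\frac1{500}(n/r)^{r-1}$ copies of $K_{r+1}$. This determines the constant in a 1969 problem of Erdős up to an absolute factor; the previous gap was of order $r^6$.

## 1. Introduction

Let $G$ have $n$ vertices, $m\ge1$ edges, adjacency matrix $A$ and spectral radius $\lambda$. Fix $r\ge2$ and put
$$\rho=\frac{r-1}{r},\qquad \theta=\frac{r-1}{r+1}.$$
Let $\operatorname{bk}_r(G)$ be the largest number of copies of $K_{r+1}$ sharing an $r$-clique (a *generalized book*). Let $\operatorname{js}_{r+1}(G)$ be the largest number of copies of $K_{r+1}$ sharing an edge (a *joint*). For $r=2$ both equal the usual booksize.

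### Previous results

**Triangles.** Edwards, and independently Khadžiivanov and Nikiforov, proved that $m>n^2/4$ implies $\operatorname{bk}_2(G)>n/6$; see [7] for the history. Under the weaker hypothesis $\lambda^2>m$, Zhao, You, Zeng and Zhang [10] proved $\operatorname{bk}_2(G)>\sqrt m/3$. Li, Liu and Ning [7] strengthened this to $\operatorname{bk}_2(G)\ge\lambda-2m/(3\lambda)$. All three bounds are sharp.

**Generalized books.** Li, Liu and Zhang [8] proved that $\lambda^2>2\rho m$ implies $\operatorname{bk}_r(G)=\Omega_r(\sqrt m)$. Zhao, You, Zeng and Zhang then posed the following problem.

> **Problem** [10, Problem 5.2]. What is the optimal constant $c_r$ such that $\lambda^2>2\rho m$ implies $\operatorname{bk}_r(G)\ge c_r\sqrt m$?

I know of no sharp result for any $r\ge3$, even under the stronger hypothesis $m>\rho n^2/2$.

**Joints.** Erdős [5] proved that large graphs with more edges than the Turán graph satisfy $\operatorname{js}_{r+1}(G)=\Omega_r(n^{r-1})$. He left the best constant open for $r\ge3$. Define
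$$\gamma_r=\inf\left\{\frac{\operatorname{js}_{r+1}(G)}{(n/r)^{r-1}}:\ m>\frac{\rho n^2}2\right\}.$$
The best known bounds, $r^{-6}\le\gamma_r\le1$, are due to Bollobás and Nikiforov [2]. Tightening them is recorded as open in [8, Section 3]. Conlon, Fox and Sudakov [3] solved the special case of graphs with $o(n^{r+1})$ copies of $K_{r+1}$.

### New results

**Theorem 1.** *Let $r\ge3$. If $\lambda^2>2\rho m$, then*
$$\operatorname{bk}_r(G)\ \ge\ \lambda-\frac{r-1}{r+1}\cdot\frac{2m}{\lambda}\ >\ \frac{\lambda}{r+1}.$$
*Infinitely many graphs attain the first bound. The answer to the Problem is*
$$c_r=\frac1{r+1}\sqrt{\frac{2(r-1)}r}.$$

Since $\lambda\ge 2m/n$, we obtain the extension of Edwards' theorem.

**Corollary 2.** *Let $r\ge3$. If $\lambda>\rho n$, and in particular if $m>\rho n^2/2$, then*
$$\operatorname{bk}_r(G)\ \ge\ \lambda-\frac{r-1}{r+1}\,n\ >\ \frac{r-1}{r(r+1)}\,n.$$
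*The last constant is best possible.*

**Theorem 3.** *For every $r\ge2$,*
$$\frac1{500}\ \le\ \gamma_r\ \le\ \prod_{i=2}^r\frac{r^2-i}{r^2+r}.$$

Both bounds improve on [2] for every $r\ge3$. The upper bound tends to $e^{-3/2}$ as $r\to\infty$. For $r=3$ it equals $7/24$, and we show that this value is exact under a minimum-degree hypothesis.

**Theorem 4.** *If $G$ contains $K_4$ and has minimum degree at least $2n/3$, then $\operatorname{js}_4(G)\ge 7n^2/216$. This is attained whenever $36\mid n$.*

The exact value of $\gamma_r$ for $r\ge3$ remains open.

### Method

The key idea of [7], which builds on [10], is to take a pointwise inequality for the number of neighbours of a vertex in a triangle and sum it against the Perron vector. The eigenvalue equation removes the degrees, and the booksize enters only as a cap.

We keep this scheme but change the weights. For larger cliques we use weights satisfying a *shifted* equation, $(A-\beta I)y=\text{constant}$ on the support of $y$. A truncated Perron vector then links these weights to $\lambda$ and $m$. A similar shifted equation drives the proof of Theorem 3.

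The only external result we use is the Motzkin–Straus theorem [9]: if the support of a probability vector $y$ induces a $K_{r+1}$-free graph, then $y^{\mathsf T}Ay\le\rho$.

## 2. Generalized books

For $\beta\ge0$ write
$$\Phi(y)=y^{\mathsf T}Ay-\beta\|y\|_2^2 .$$

The exchange step in the next lemma goes back to Fajtlowicz's bound on the independence number [6]. As I recall, a Motzkin–Straus-type form of that bound is due to Abiad, Kumar and Pragada.

**Lemma 5.** *If $\beta=\operatorname{bk}_r(G)<\lambda$, then every probability vector $y$ satisfies*
$$\Phi(y)\le\max\{\theta,\ \rho(1-\beta/\lambda)\}.$$

*Proof.* Let $y$ maximize $\Phi$ among probability vectors, and let $S$ be its support.

Suppose first that $G[S]$ is $K_{r+1}$-free. Since $\|y\|_2^2\ge y^{\mathsf T}Ay/\lambda$, the Motzkin–Straus theorem gives
$$\Phi(y)\le(1-\beta/\lambda)\,y^{\mathsf T}Ay\le\rho(1-\beta/\lambda).$$

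Otherwise, choose an $(r+1)$-clique $K\subseteq S$ maximizing $y(K)=\sum_{u\in K}y_u$. By Lagrange's condition, $(Ay)_u-\beta y_u$ is constant on $S$. Averaging with weights $y_u$ identifies the constant:
$$(Ay)_u-\beta y_u=\Phi(y)\qquad(u\in S).\tag{1}$$

For $u\in K$, let $C_u$ be the common neighbourhood of $K\setminus\{u\}$, so $|C_u|\le\beta$. If $v\in C_u\cap S$, then replacing $u$ by $v$ in $K$ gives an $(r+1)$-clique in $S$, so $y_v\le y_u$. Hence
$$y(C_u)\le\beta y_u.\tag{2}$$

Every vertex $v$ satisfies
$$|N(v)\cap K|\le r-1+|\{u\in K:v\in C_u\}|,$$
because the last term is $1$ when the left side is $r$, and $r+1$ when the left side is $r+1$. Multiply by $y_v$, sum over $v$ and use (2):
$$\sum_{u\in K}(Ay)_u\le r-1+\beta\,y(K).$$
By (1), this says $(r+1)\Phi(y)\le r-1$. ∎

**Lemma 6.** *Let $0\le\beta<\lambda$, and suppose that every eigenvalue of $A$ is at least $\beta-\lambda$. Then some probability vector $y$ satisfies*
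$$\Phi(y)\ge\frac{\lambda(\lambda-\beta)}{2m}.$$

*Proof.* Let $x\ge0$ satisfy $Ax=\lambda x$ and $\|x\|_2=1$. Put $c=1-\beta/\lambda$ and $\mu=c/(1+c)$, so that $\mu=c(1-\mu)$.

The function $a\mapsto\sum_v x_v\min(x_v,a)$ rises continuously from $0$ to $1$. Choose $a>0$ at which it equals $\mu$, and define
$$u_v=\min(x_v,a),\qquad y=x-u\ge0 .$$
Then $u=\mu x+z$ and $y=(1-\mu)x-z$ for some $z\perp x$. In particular $y\ne0$. Put $D=\mu(1-\mu)-\|z\|_2^2$. Since $u_v=a$ on the support of $y$,
$$a\|y\|_1=u^{\mathsf T}y=D,\tag{3}$$
so $D>0$.

By hypothesis, $z^{\mathsf T}Az\ge-c\lambda\|z\|_2^2$. As $0\le u_v\le a$ for all $v$,
$$2ma^2\ \ge\ u^{\mathsf T}Au\ \ge\ \lambda\mu^2-c\lambda\|z\|_2^2\ =\ c\lambda D.\tag{4}$$
Since $c\lambda+\beta=\lambda$, we also have
$$\Phi(y)\ \ge\ c\lambda(1-\mu)^2-(c\lambda+\beta)\|z\|_2^2\ =\ \lambda D.\tag{5}$$
Combining (3), (4) and (5),
$$\Phi\left(\frac y{\|y\|_1}\right)\ge\frac{\lambda a^2}{D}\ge\frac{c\lambda^2}{2m}=\frac{\lambda(\lambda-\beta)}{2m}.\qquad∎$$

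**Proof of the inequalities in Theorem 1.** Let $\beta=\operatorname{bk}_r(G)$, and suppose for a contradiction that $\lambda-\beta>2\theta m/\lambda$.

Since $r\ge3$, we have $\theta\ge\frac12$. The squares of the eigenvalues sum to $2m$, so the least eigenvalue satisfies
$$|\lambda_{\min}|\le\sqrt{2m-\lambda^2}\le\frac m\lambda<\lambda-\beta .$$
The middle step is equivalent to $(\lambda-m/\lambda)^2\ge0$.

Lemma 6 now gives a probability vector $y$ with $\Phi(y)\ge\lambda(\lambda-\beta)/(2m)$. This number exceeds $\theta$ by our supposition. It exceeds $\rho(1-\beta/\lambda)$ because $\lambda^2>2\rho m$. This contradicts Lemma 5 and proves the first inequality.

The second follows from $2m/\lambda<\lambda/\rho$ and $1-\theta/\rho=1/(r+1)$. ∎

## 3. Constructions

The following graphs extend the $r=2$ examples of Erdős, Faudree and Rousseau described in [7]. For $s\ge r^2$, let $F(s,t)$ have vertex set $[r+1]\times[s]\times[t]$. Two vertices are adjacent when they differ in both the first and the second coordinate.

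This graph has $n=(r+1)st$ vertices and is regular of degree $\lambda=r(s-1)t$. Counting unused coordinate values gives
$$\operatorname{bk}_r=(s-r)t=\lambda-\theta\,\frac{2m}\lambda,\qquad \operatorname{js}_{r+1}=t^{r-1}\prod_{i=2}^r(s-i).$$
If $s>r^2$, then $\lambda>\rho n$, so these graphs attain the first bound in Theorem 1.

If $s=r^2$, the degree is exactly $\rho n$. Form $G_t$ from $F(r^2,t)$ by adding the vertices $(i,i,t+1)$ for $i\in[r+1]$, with the same adjacency rule. The number of edges rises by $(r+1)\rho n+\binom{r+1}2$. The threshold $\rho n^2/2$ rises by $(r+1)\rho n+\rho(r+1)^2/2$, which is smaller by $(r+1)/(2r)$.

Thus $G_t$ has $m>\rho n^2/2$, and hence $\lambda^2\ge(2m/n)^2>2\rho m$. As $t\to\infty$,
$$\operatorname{bk}_r(G_t)\sim\frac{\rho n}{r+1}\sim\frac{\sqrt{2\rho m}}{r+1},\qquad \frac{\operatorname{js}_{r+1}(G_t)}{(n/r)^{r-1}}\to\prod_{i=2}^r\frac{r^2-i}{r^2+r}.$$
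This completes the proofs of Theorem 1 and Corollary 2, and proves the upper bound in Theorem 3. For $r=3$, the graph $F(9,t)$ attains the bound in Theorem 4.

## 4. Joints

Give each vertex mass $w=r/n$, so that the total mass is $r$. Write $\int_X f=w\sum_{v\in X}f(v)$, omitting $X$ when $X=V(G)$.

Let $H(v)=V(G)\setminus N(v)$, which contains $v$, and let $\delta(v)$ be its mass. For a clique $X$, let $\nu(X)$ be the mass of $\bigcap_{x\in X}H(x)$. Let $k_j$ be $w^j$ times the number of $j$-cliques, with $k_0=1$. Put
$$\kappa=k_{r+1},\qquad J=w^{r-1}\operatorname{js}_{r+1}(G),\qquad I(z)=\sum_{j\ge0}k_jz^j,$$
$$\varepsilon=r-\int\delta=2k_2-r(r-1),\qquad W=\int(\delta-1)^2,\qquad B=w^2\sum_{e\in E(G)}\nu(e).$$
The condition $m>\rho n^2/2$ is equivalent to $\varepsilon>0$. We must show that it implies $J\ge1/500$.

The quantities $W$ and $B$ vanish on a regular Turán graph. We first bound $\kappa$ in terms of $J(W+B)$, and then bound $W+B$ by an absolute multiple of $\kappa$.

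**Lemma 7.** *We have $\kappa\le J$. If $\delta\le2$ everywhere, then $(1-\varepsilon)\kappa\le J(W+4B)$.*

*Proof.* Each vertex lies in at most $(n/r)\operatorname{js}_{r+1}(G)$ copies of $K_{r+1}$. So, summing over all $(r+1)$-cliques $K$, for any $f\ge0$ we have
$$w^{r+1}\sum_K\sum_{u\in K}f(u)\le J\int f,\qquad w^{r+1}\sum_K\sum_{e\subset K}\nu(e)\le JB.\tag{6}$$
Taking $f=1$ gives $(r+1)\kappa\le rJ$.

Now let $\varphi=2-\delta\in[0,2]$, so that $\int\varphi=r+\varepsilon$. Define
$$b(u)=w\sum_{y\in N(u)}\nu(uy)=w^2\sum_{v\in H(u)}|H(v)\setminus H(u)|.$$
Then $\int b=2B$. Since $\delta(v)\le\delta(u)+w|H(v)\setminus H(u)|$,
$$\int_{H(u)}\varphi\ \ge\ \delta(u)(2-\delta(u))-b(u)\ =\ 1-(\delta(u)-1)^2-b(u).$$

Fix $K$ and put $j(v)=|K\cap H(v)|$. Sum the last inequality over $u\in K$ and use $j\le1+\binom j2$:
$$r+1-\sum_{u\in K}\bigl((\delta(u)-1)^2+b(u)\bigr)\ \le\ \int j\varphi\ \le\ r+\varepsilon+2\sum_{e\subset K}\nu(e).$$
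Summing over $K$ and applying (6) gives $(1-\varepsilon)\kappa\le J(W+2B+2B)$. ∎

The next proof follows the resolvent approach to the hard-core model of Davies, Sandhu, Seo and Tan [4]. The new point is to keep the slack in their local inequality, which accounts for $B$.

**Lemma 8.** *If $\varepsilon\ge0$ and $\delta\le5/4$ everywhere, then for $z=1/5$,*
$$\log\frac{I(z)}{(1+z)^r}\ge\frac{z^3}{12}(W+B).$$

*Proof.* Fix $0<t\le1/5$. Choose a random clique $Q$, possibly empty, with probability $(tw)^{|Q|}/I(t)$. Put $j(v)=|Q\cap H(v)|$ and $p(v)=\mathbb P(v\in Q)/w$. Then
$$p(v)=t\,\mathbb P(j(v)=0)\le t,\qquad \int p=\mathbb E|Q|=\frac{tI'(t)}{I(t)}.$$
Define the symmetric operator $(Lf)(v)=f(v)/t+\int_{H(v)}f$. Taking expectations in the identity $\mathbf 1_{j=0}+j=1+(j-1)_+$ gives
$$Lp=1+D,\qquad\text{where }D(v)=\mathbb E\,(j(v)-1)_+ .$$

For an edge $xy$ inside $H(v)$, the union bound gives
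$$\mathbb P\bigl(Q\cap H(v)=\{x,y\}\bigr)=(tw)^2\,\mathbb P\bigl(Q\text{ avoids }H(v)\cup H(x)\cup H(y)\bigr)\ge(tw)^2\left(1-\tfrac{15}4t\right).$$
As $D(v)\ge\mathbb P(j(v)=2)$, it follows that
$$\int D\ge t^2\left(1-\tfrac{15}4t\right)B.\tag{7}$$

By $2|h(u)h(v)|\le h(u)^2+h(v)^2$, every function $h$ satisfies
$$\int(t^{-1}-\delta)h^2\le\int hLh\le\int(t^{-1}+\delta)h^2.$$
Hence $L$ is positive definite. Let $f=L^{-1}1$. It is the fixed point of the map sending $g$ to $v\mapsto t\bigl(1-\int_{H(v)}g\bigr)$. This map is a contraction in the maximum norm and preserves $[0,t]^{V(G)}$. So $0\le f\le t$, and therefore
$$f\ge t\left(1-\tfrac54t\right).\tag{8}$$

Expanding $\int(f-h)L(f-h)\ge0$ with $h=t/(1+t\delta)$ gives $\int f\ge2\int h-\int hLh\ge\int h$. Moreover,
$$h=\frac t{1+t}-\frac{t^2(\delta-1)}{(1+t)^2}+\frac{t^3(\delta-1)^2}{(1+t)^2(1+t\delta)} .$$
Since $\int(\delta-1)=-\varepsilon\le0$, we obtain
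$$\int f\ge\frac{rt}{1+t}+t^3(1-5t)W.\tag{9}$$

Finally, $\int p=\int fLp=\int f+\int fD$. By (7), (8) and (9),
$$\frac{I'(t)}{I(t)}\ge\frac r{1+t}+t^2(1-5t)(W+B).$$
Integrating from $0$ to $z=1/5$ proves the lemma. ∎

The next lemma uses Bollobás's symmetrization method [1].

**Lemma 9.** *For every graph and every $0<z\le1/4$,*
$$\varepsilon\le3.6\,\kappa\qquad\text{and}\qquad \frac{I(z)}{(1+z)^r}-1\le1.8\,z^2\kappa .$$

*Proof.* Both statements have the form $\sum_j\alpha_jk_j\le0$ with fixed coefficients $\alpha_j$. Allow arbitrary nonnegative vertex masses with total $r$, and weight each clique by the product of its masses. Choose a maximizer of $\sum_j\alpha_jk_j$ with smallest support.

The objective is affine under transfer of mass between two nonadjacent vertices, so the support is a clique. As a function of two of its masses $a,b$ with fixed sum, the objective is affine in $ab$. Minimality of the support forces a positive coefficient of $ab$, so $a=b$. It therefore suffices to consider $K_q$ with masses $r/q$. There
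$$\varepsilon=r-\frac{r^2}q,\qquad I(z)=\left(1+\frac{rz}q\right)^q,\qquad \kappa=\frac{r^{r+1}}{(r+1)!}\prod_{i=1}^r\left(1-\frac iq\right).$$

If $q\le r$, then $\varepsilon\le0$, $I(z)\le(1+z)^r$ and $\kappa=0$, so both statements hold.

Let $q\ge r+1$ and put $\sigma=(r+1)\varepsilon/r\ge1$. Since $x+\log(1-x)$ is decreasing on $[0,1)$, comparison with the case $q=r+1$ gives
$$\kappa\ \ge\ \left(\frac r{r+1}\right)^{r+1}\exp\left(\sum_{i=1}^r\Bigl(\frac i{r+1}-\frac iq\Bigr)\right)=\left(\frac r{r+1}\right)^r\frac\varepsilon\sigma\,e^{(\sigma-1)/2}.$$
Now use $(r/(r+1))^r\ge1/e$ and $e^{15\sigma/32}\ge15e\sigma/32$. This yields
$$\varepsilon\, e^{\sigma/32}\le\frac{32\sqrt e}{15}\,\kappa\le3.6\,\kappa,\tag{10}$$
which proves the first statement. For the second,
$$\log\frac{I(z)}{(1+z)^r}=r\int_0^z\left(\frac1{1+rt/q}-\frac1{1+t}\right)dt\ \le\ \frac{\varepsilon z^2}2\ \le\ \frac\sigma{32}.$$
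Apply $e^x-1\le xe^x$ with $x=\varepsilon z^2/2$, and then (10). ∎

**Proof of the lower bound in Theorem 3.** Let $\varepsilon>0$. Lemmas 7 and 9 give
$$J\ge\kappa\ge\varepsilon/3.6>0.\tag{11}$$
If $\delta\le5/4$ everywhere, then Lemmas 8 and 9 with $z=1/5$, together with $\log x\le x-1$, give $W+B\le108\kappa$. Lemma 7 then gives $(1-\varepsilon)\kappa\le432J\kappa$. Thus
$$\max\delta\le5/4\quad\Longrightarrow\quad J\ge(1-\varepsilon)/432.\tag{12}$$

It remains to remove the degree condition. A balanced blow-up changes neither $J$ nor $\varepsilon$, so we may assume $w\le0.01$. Repeatedly delete a vertex whose non-neighbourhood in the current graph has mass greater than $1.2$. Stop when no such vertex exists or the deleted mass $\mu$ is at least $0.03$. Then $\mu\le0.04$.

During this process, let $N$ be the current total mass. Let $M$ be $w^2$ times the current number of ordered nonadjacent pairs, including pairs $(v,v)$. Initially $N^2/r-M=\varepsilon$. Each deletion lowers $M$ by at least $2.4w-w^2$ and lowers $N^2/r$ by at most $2w$. So at the end $N^2/r-M\ge\varepsilon+0.39\mu$.

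Rescale the masses of the remaining graph by the factor $r/(r-\mu)\in[1,1.03]$, and mark its parameters with primes. Then $\varepsilon'\ge\varepsilon+0.39\mu>0$ and
$$J\ge(1-\mu/r)^{r-1}J'\ge0.96\,J'.$$

If $\varepsilon'\ge0.01$, then (11) gives $J'\ge1/360$. Otherwise $\mu<0.03$, so the process stopped because no vertex could be deleted. Then $\delta'\le1.2\cdot1.03<5/4$ everywhere, and (12) gives $J'\ge0.99/432$. In both cases $J>1/500$. ∎

## 5. Proof of Theorem 4

Use the notation of Section 4 with $r=3$. The hypothesis says that $\delta\le1$ everywhere, and we must prove $J\ge7/24$.

For a clique $X$, let $c(X)$ be the mass of its common neighbourhood. For an edge $e=xy$ and a triangle $T$, define
$$u_e=\nu(e)+1-\frac{\delta(x)+\delta(y)}2\ \ge\ \nu(e),\qquad U_T=\sum_{e\subset T}u_e\ \ge\ 3\nu(T).$$
Inclusion–exclusion gives $c(e)\ge1+u_e$ and $U_T=c(T)+\nu(T)$. Hence $\nu(T)\le c(T)/2$, and $U_T=0$ whenever $c(T)=0$.

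Summing over all $4$-cliques $K$, we get
$$\sum_K\sum_{e\subset K}u_e(1+u_e)\ \le\ \operatorname{js}_4(G)\sum_eu_ec(e)\ =\ w\operatorname{js}_4(G)\sum_TU_T\ =\ J\sum_K\sum_{T\subset K}\left(1+\frac{\nu(T)}{c(T)}\right).$$
Since $G$ has a $4$-clique, it suffices to prove that each $K$ satisfies
$$\sum_{e\subset K}u_e(1+u_e)\ \ge\ \frac76+\frac7{24}\sum_{T\subset K}\frac{\nu(T)}{c(T)}.\tag{13}$$

Fix $K$. Put $j(v)=|K\cap H(v)|$, so that $\int j\le4$. Define $\eta\in\mathbb R^6$ by $\eta_e=u_e-\frac16$, and let $S=\sum_e\eta_e$. The left side of (13) equals $\frac76+\frac43S+\|\eta\|_2^2$.

Let $p_i$ be the mass of $\{v:j(v)=i\}$. Then
$$S=\int\binom j2+5-\frac32\int j\ \ge\ \int\frac{(j-1)(j-2)}2\ \ge\ p_3+3p_4 .$$
In particular $S\ge\nu(T)$ for every triangle $T\subset K$.

Also $\sum_{T\subset K}c(T)=4p_0+p_1\ge\int(2-j)\ge2$, so some triangle $T_0\subset K$ has $c(T_0)\ge\frac12$. A vertex with $j=3$ is counted in one $\nu(T)$, and a vertex with $j=4$ in all four. Since $\frac7{12}+3\cdot\frac98<4$,
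$$\frac43S\ \ge\ \frac7{12}\nu(T_0)+\frac98\sum_{T\ne T_0}\nu(T).$$

Call $T\subset K$ *bad* if $c(T)<7/27$. By the last inequality, (13) follows once we show
$$\|\eta\|_2^2\ \ge\ \sum_{T\text{ bad}}\nu(T)\left(\frac7{24\,c(T)}-\frac98\right).\tag{14}$$

Let $a_T\in\mathbb R^6$ equal $-\frac12$ on the edges of $T$ and $\frac12$ elsewhere. Put $Z_T=\langle a_T,\eta\rangle$. For a bad triangle with $c=c(T)$,
$$Z_T=\frac12+\frac S2-c-\nu(T)\ \ge\ \frac12-\frac54c\ >\ 0 .$$
Since $\nu(T)\le c/2$, its term in (14) is at most
$$\frac7{48}-\frac9{16}c=\frac23\left(\frac12-\frac54c\right)^2-\frac{1-13c+50c^2}{48}\ \le\ \frac23Z_T^2,$$
where we used that $1-13c+50c^2$ has negative discriminant.

Finally, $\|a_T\|_2^2=\frac32$, and $\langle a_T,a_{T'}\rangle=-\frac12$ for $T\ne T'$. So the vector $a=\sum_{T\text{ bad}}Z_Ta_T$ satisfies
$$\langle a,\eta\rangle=\sum_{T\text{ bad}}Z_T^2,\qquad \|a\|_2^2\le\frac32\sum_{T\text{ bad}}Z_T^2.$$
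The Cauchy–Schwarz inequality gives $\frac23\sum_{T\text{ bad}}Z_T^2\le\|\eta\|_2^2$, which proves (14). ∎
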